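\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Hess}{\operatorname{Hess}}
\let\<\langle
\let\>\rangle

\title{Complete Toric Vaisman Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Pilca, the Sasaki manifold associated to a complete toric Vaisman manifold is toric. In the compact case this has led to a classification. We classify all complete toric Vaisman manifolds, with no assumption on their topology or on the momentum map. The momentum image is always convex and the lcK rank is at most one. Every convex set satisfying the local Delzant condition occurs, whether or not it is closed or has finitely many facets. We then show that an arbitrary strict toric locally conformally K\"ahler manifold admits a complete toric Vaisman metric if and only if its minimal covering admits a complete K\"ahler metric, and we describe all complex manifolds arising in this way.
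\end{abstract}

\maketitle

\section{Introduction}

A compact manifold with a maximal Hamiltonian torus action can usually be recovered from convex data. The model is the theorem of T.~Delzant \cite{Del} on symplectic toric manifolds, whose contact analogue is due to E.~Lerman \cite{Ler}. The invariant metrics are described by convex potentials, as shown by V.~Guillemin \cite{Gui} and M.~Abreu \cite{Ab1} in K\"ahler geometry, and by D.~Martelli, J.~Sparks and S.-T.~Yau \cite{MSY} and M.~Abreu \cite{Ab2} in Sasaki geometry. Without compactness the picture changes. Y.~Karshon and E.~Lerman \cite{KL} showed that the orbit space may then be merely immersed by the momentum map, and that characteristic classes appear. Work on non-compact toric K\"ahler manifolds, such as that of C.~Cifarelli \cite{Cif}, therefore often starts from finiteness and properness assumptions.

Toric locally conformally K\"ahler (lcK) manifolds were introduced by M.~Pilca \cite{Pil}. She proved that the minimal covering of a \emph{complete} toric Vaisman manifold is the cone over a toric Sasaki manifold, and proposed to classify toric Vaisman and toric lcK manifolds. This has since been carried out for \emph{compact} manifolds. F.~Madani, A.~Moroianu and M.~Pilca \cite{MMP} showed that a compact toric Vaisman manifold has first Betti number one and is a mapping torus. F.~Belgun, O.~Goertsches and D.~Petrecca \cite{BGP} proved that its monodromy lies in the torus, and deduced a parametrization of these manifolds. N.~Istrati \cite{Is1} proved that every compact strict toric lcK manifold admits a toric Vaisman metric, and classified the underlying locally conformally symplectic manifolds in \cite{Is2}.

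We return here to the generality of Pilca's theorem and remove compactness from these results. First, we show that complete toric Vaisman manifolds correspond bijectively to quadruples made of a vector $\xi$ in the Lie algebra of the torus, a convex set $P$ satisfying the local Delzant condition, a complete potential on $P$ and a cyclic group. Every such $P$ carries a complete potential. Complete toric Sasaki manifolds are classified at the same time. Secondly, we drop both the Vaisman and the completeness hypothesis, and determine exactly which strict toric lcK manifolds admit a complete toric Vaisman metric. The criterion holds whenever the action extends to the complex torus, so it contains Istrati's theorem. It also yields the list of the underlying complex manifolds. These results are Theorem~\ref{classif}, Theorem~\ref{lck} and Theorem~\ref{complex}.

Several ideas used below come from earlier work. Deriving convexity from the completeness of a Hessian metric goes back to H.~Shima, see \cite{SY}. H.~Grauert \cite{Gr} related complete K\"ahler metrics on Reinhardt domains to logarithmic convexity, and our constructions of complete metrics are variants of his. The local description by potentials is that of \cite{Gui}, \cite{Ab1}, \cite{MSY}; for potentials on more general Delzant domains see R.~L.~Fernandes and M.~Mol \cite{FM}. The averaging in the proof of Theorem~\ref{lck} follows \cite{Is1}.

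\section{Preliminaries}

All complex manifolds are connected, of complex dimension $n\geq2$. We write $\omega=g(J\cdot,\cdot)$, which is opposite to the sign in \cite{Pil}, and $\dd^cf=-\dd f\circ J$. A Hermitian manifold $(M,g,J)$ is \emph{lcK} if $\dd\omega=\theta\wedge\omega$ for a closed form $\theta$, the \emph{Lee form}. It is \emph{strict} if $\theta$ is not exact. It is \emph{Vaisman} if $\theta$ is parallel and non-zero, and we then normalize $g$ by $|\theta|=1$.

The \emph{minimal covering} $\widehat M$ is the smallest covering on which $\theta$ is exact, say $\theta=-\dd t$. The form $\omega_0=e^t\omega$ is K\"ahler, with metric $g_0$. Each element $\gamma$ of the deck group $\Gamma$ satisfies $\gamma^*t=t+\lambda(\gamma)$, where $\lambda\colon\Gamma\to\R$ is an injective homomorphism. The rank of $\Gamma$ is the \emph{lcK rank}.

We fix an $n$-dimensional torus $T=\ft/2\pi\Lambda$ and identify elements of $\ft$ with their fundamental vector fields. For a holomorphic action we put
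\[X':=-JX,\qquad X\in\ft.\]
The fields $X$ and $X'$ are holomorphic and all commute with each other.

\begin{definition}
An lcK manifold is \emph{toric} if it is endowed with an effective holomorphic action of $T$ for which there is a map $\mu\colon M\to\ft^*$ with $\iota_X\omega=-(\dd\mu^X-\mu^X\theta)$ for all $X\in\ft$, where $\mu^X=\<\mu,X\>$.
\end{definition}

The lift of $X$ to $\widehat M$ satisfies $\iota_X\omega_0=-\dd y^X$, where $y=e^t\mu$. Equivalently, $X'$ is the $g_0$-gradient of $y^X$. For $X\in2\pi\Lambda$, the lifted flow at time one is a deck transformation preserving $\omega_0$, hence the identity. So $T$ acts on $\widehat M$, commuting with $\Gamma$, and $\widehat M$ is a toric K\"ahler manifold with $\gamma^*y=e^{\lambda(\gamma)}y$.

We recall the standard local model. Given a basis $v_1,\dots,v_n$ of $\Lambda$, we write $x=\sum x_jv_j$ for $x\in\ft$ and $y_j=\<y,v_j\>$ for $y\in\ft^*$.

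\begin{lemma}\label{local}
Let $N$ be a toric K\"ahler manifold with momentum map $y$, and let $q\in N$. There are a basis $v_1,\dots,v_n$ of $\Lambda$ and a holomorphic chart $z$ from an invariant neighbourhood of $Tq$ onto a neighbourhood of $\{0\}\times(S^1)^{n-k}$ in $\C^k\times(\C^*)^{n-k}$, in which $\exp(\phi)$ multiplies $z_j$ by $e^{\ii\phi_j}$. The map $(|z_1|^2,\dots,|z_n|^2)\mapsto y$ is a diffeomorphism onto a neighbourhood of $y(q)$ in $\{y_i\geq y_i(q),\ i\leq k\}$, and $(y_i-y_i(q))/|z_i|^2$ is a smooth positive function of $y$ for $i\leq k$.
\end{lemma}

\begin{proof}
The orbits are isotropic, hence totally real. If the stabilizer of $q$ has dimension $k$, it acts effectively on $(\ft q+J\ft q)^\perp\cong\C^k$, so it is a maximal torus of $\mathrm U(k)$. To obtain the chart, we linearize its action holomorphically at $q$ and move the resulting slice by the local complexification of a complementary subtorus. By the theorem of G.~Schwarz \cite{Sch}, invariant smooth functions are smooth functions of the $r_j=|z_j|^2$. We have $2r_l\,\partial y_j/\partial r_l=g_0(v_j,v_l)$, and $y_i$ is constant on $\{z_i=0\}$ for $i\leq k$. Thus the Jacobian at $q$ is block triangular with positive definite diagonal blocks, and the assertions follow.
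\end{proof}

The vectors $v_1,\dots,v_k$ are determined by $q$ up to order, and we call them the \emph{normals} at $q$. The set $N^\circ$ where $T$ acts freely is open, dense and connected. Invariant holomorphic functions on open subsets of $N$ are locally constant.

\begin{definition}
A \emph{toric cone} is a complex manifold $N$ with an effective holomorphic $T$-action, an invariant function $t$ and an element $\xi\in\ft$, such that $\omega_0=\dd\dd^ce^t$ is K\"ahler, $\xi'$ is complete and $\xi't=1$. We always use the momentum map $y^X=X'(e^t)$, and we put $\mu=e^{-t}y$.
\end{definition}

The flow of $\xi'$ extends the action to $\R\times T$ and identifies $N$ with $\R\times W$, where $W=\{t=0\}$. Since $y^\xi=e^t$, the field $\xi'$ is dual to $\dd t$ for the metric $g=e^{-t}g_0$. It is also a unit Killing field of $g$, hence parallel. So $g$ is a toric Vaisman metric with Lee form $-\dd t$, and
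\[\omega=\dd t\wedge\dd^ct+\beta,\qquad \beta:=\dd\dd^ct\geq0,\qquad\ker\beta=\R\xi\oplus\R\xi'.\]
The next statement reformulates \cite[Theorem 4.9]{Pil}. We include a short proof.

\begin{proposition}\label{pilca}
The minimal covering of a complete toric Vaisman manifold is a toric cone, with $\theta=-\dd t$.
\end{proposition}

\begin{proof}
The gradient $\partial_t$ of $t$ is complete and parallel, so $(\widehat M,g)$ is a Riemannian product $\R\times W$. The field $\partial_t$ is holomorphic \cite[Lemma 2.5]{Pil}, whence $\omega_0=\mathcal L_{\partial_t}\omega_0=\dd\dd^ce^t$. Since $g$ is complete, $t$ is unbounded below on any divergent curve of finite $g_0$-length. Hence the infimum of the $g_0$-lengths of the divergent curves starting at a given point equals $2e^{t/2}$. As $T$ preserves $g_0$, it preserves $t$. So $J\partial_t$ is $\omega_0$-orthogonal to the free orbits, which are Lagrangian, and $J\partial_t=\sum c_jv_j$ on $\widehat M^\circ$. The functions $c_j$ are real-valued and holomorphic, hence constant. Thus $\xi:=J\partial_t$ lies in $\ft$ and $\xi'=\partial_t$.
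\end{proof}

\section{Convex Torus Actions}

On a non-compact complex manifold with a holomorphic $T$-action, the fields $X'$ may be incomplete. Let $D_p$ be the set of those $X\in\ft$ for which the trajectory of $X'$ starting at $p$ exists on $[0,1]$, and let $e_p(X)$ be its endpoint. The set $D_p$ is open and star-shaped about $0$. Since the fields commute, the differential of $e_p$ at any point sends $Y$ to $Y'$.

\begin{definition}\label{defconv}
The action is \emph{convex} if every $D_p$ is convex, and $D_p\subset D_q$ whenever $q=\lim_{s\to\infty}e_p(sV)$ for some $V\in\ft$.
\end{definition}

This condition involves no metric, and it holds on an equivariant covering if and only if it holds on the base. If the action extends to $T^\C$, for instance if the manifold is compact, then $D_p=\ft$ for all $p$ and the action is convex.

\begin{proposition}\label{complconv}
A holomorphic $T$-action on a complex manifold admitting a complete K\"ahler metric is convex.
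\end{proposition}

\begin{proof}
Let $g$ be the average over $T$ of the given metric. The $g$-length of a curve is at least the average of the original lengths of its translates, so $g$ is complete. We pass to the universal covering, where the fields $X'$ are the gradients of the components of a map $\nu$ with values in $\ft^*$. The $1$-form $\nu\circ e_p$ on $D_p$ has symmetric derivative $e_p^*g$. So it equals $\dd\Psi$ for a function $\Psi$ with $\Hess\Psi=e_p^*g\geq0$. For any segment $[X,Y]\subset D_p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{length}
\operatorname{length}\big(e_p[X,Y]\big)^2\leq\<\nu(e_p(Y))-\nu(e_p(X)),Y-X\>.
\end{equation}

Let $X,Y\in D_p$, and let $s_0$ be the supremum of the $s\in(0,1]$ such that $[sX,sY]\subset D_p$. By \eqref{length} and completeness, the curves $e_p[sX,sY]$ with $s<s_0$ lie in a fixed compact set. For $Z\in[X,Y]$, the trajectory of $Z'$ from $p$ stays in this set during $[0,s_0)$, so $s_0Z\in D_p$. As $D_p$ is open, it follows that $s_0=1$ and $[X,Y]\subset D_p$.

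Now let $q=\lim e_p(sV)$. Then $V$ vanishes at $q$, and $V'$ is linear and diagonal with real eigenvalues in suitable holomorphic coordinates at $q$. So the convergence is exponential. If we normalize $\nu(q)=0$, then $\Psi(sV)$ is bounded for $s\geq0$. Given $X\in D_p$, choose $\kappa>1$ with $\kappa^2X\in D_p$. For $0\leq r\leq\kappa$ and $s\geq0$, the point $rX+sV$ lies in the convex hull of $[0,\kappa^2X]$ and $\R_{\geq0}V$. Therefore the convex functions $\psi_s(r)=\Psi(rX+sV)$ are defined and uniformly bounded above on $[0,\kappa]$. Since $\psi_s(0)$ and $\psi_s'(0)$ are bounded, $\psi_s(1)$ is bounded below, and
\[\psi_s'(1)\leq\frac{\psi_s(\kappa)-\psi_s(1)}{\kappa-1}\]
is bounded above. By \eqref{length}, the trajectories of $X'$ from the points $e_p(sV)$ stay in a fixed compact set during $[0,1]$. By continuous dependence on the initial point, the trajectory from $q$ cannot leave this set before time $1$. Hence $X\in D_q$.
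\end{proof}

\begin{corollary}\label{vaisconv}
The minimal covering of a complete toric Vaisman manifold admits a complete K\"ahler metric. In particular the action is convex.
\end{corollary}

\begin{proof}
Let $F(t)=t+\sqrt{1+t^2}$. Then $\dd(F\dd^ct)=F'\dd t\wedge\dd^ct+F\beta$ is a K\"ahler form. The integral of $\sqrt{F'}$ diverges at both ends, so $t$ is bounded on each curve of finite length. Such a curve has finite $g$-length as well, and is relatively compact.
\end{proof}

We write $T^\C=\ft\times T$, with holomorphic coordinates $z_j=e^{x_j+\ii\phi_j}$. Let $\sigma=\{v_1,\dots,v_k\}$ be part of a basis of $\Lambda$, and let $\Omega\subset\ft$ be open and convex, with $\Omega-\R_{\geq0}v_i\subset\Omega$ for $i\leq k$. We denote by $Z_\sigma(\Omega)$ the set of $z\in\C^k\times(\C^*)^{n-k}$ for which there is $x\in\Omega$ with
\begin{equation}\label{dominate}
|z_i|\leq e^{x_i}\quad(i\leq k),\qquad |z_j|=e^{x_j}\quad(j>k).
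\end{equation}
This set is open and meets $(\C^*)^n$ in $\Omega\times T$. Up to a monomial change of coordinates, it does not depend on $v_{k+1},\dots,v_n$.

\begin{proposition}\label{charts}
Let $N$ be a toric K\"ahler manifold whose action is convex. Fix $p_0\in N^\circ$ and put $\Omega=D_{p_0}$.
\begin{itemize}
\item[(i)] The map $\Omega\times T\to N^\circ$, $(x,\tau)\mapsto\tau e_{p_0}(x)$, is a biholomorphism. On $\Omega$ we have $y=\dd\Phi$ for a function $\Phi$ with $\Hess\Phi>0$.
\item[(ii)] Let $\sigma=\{v_1,\dots,v_k\}$ be the set of normals at a point $q$. Then $\Omega-\R_{\geq0}v_i\subset\Omega$, and the map in {\rm(i)} extends to an open holomorphic embedding $Z_\sigma(\Omega)\to N$. The point $q$ lies in the image of $\{z_1=\dots=z_k=0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The map $e_p$ sends segments to trajectories. By convexity, for $Y\in D_p$ and $p'=e_p(Y)$ we get $D_p-Y\subset D_{p'}$ and $e_{p'}(X-Y)=e_p(X)$. By symmetry, $D_{p'}=D_p-Y$. So the sets $Te_p(D_p)$ with $p\in N^\circ$ form a partition of $N^\circ$. They are open, so there is only one of them. As before, $y\circ e_{p_0}=\dd\Phi$ with $\Hess\Phi=e_{p_0}^*g_0>0$. Thus $y$ is injective on $\Omega$, and our local biholomorphism is bijective.

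(ii) Take the chart of Lemma~\ref{local} to be a product of discs and annuli. The quotient of $z_j$ by $e^{x_j+\ii\phi_j}$ is invariant and holomorphic, hence constant, and we rescale $z_j$ so that it equals $1$. The chart shows that $\Omega$ contains a ray in the direction $-v_i$. Being open and convex, $\Omega$ is stable under translation in this direction. In particular the image of the chart lies in $Z_\sigma(\Omega)$.

Let $z\in Z_\sigma(\Omega)$ and $I=\{i\,|\,z_i=0\}$. Choose $x^*\in\Omega$ with $x_j^*=\log|z_j|$ for $j\notin I$. In the chart, choose a point $q'$ whose vanishing coordinates are those in $I$, and a point $p'\in N^\circ$ with the same remaining coordinates. Then $q'=\lim e_{p'}(-s\sum_Iv_i)$, so
\[Y:=x^*-x(p')\in D_{p'}\subset D_{q'}.\]
The flow of $Y'$ at time one is therefore defined near $Tq'$. On $N^\circ$ it is the multiplication by $(e^{Y_j})_j$. Precomposing it with the multiplication by $(e^{-Y_j})_j$, we extend the map in (i) to a local biholomorphism near $z$. These extensions agree with each other and with the chart, by density. Finally, a local homeomorphism from a Hausdorff space which is injective on a dense open set is injective.
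\end{proof}

On a toric cone we may take $\Phi=e^t$, and $\Omega+\R\xi=\Omega$. Moreover $y^X$ vanishes wherever $X$ does, so $y_i(q)=0$ for $i\leq k$ in Lemma~\ref{local}.

\begin{lemma}\label{support}
Let $N$ be a toric cone whose action is convex, and let $b\in y(N)$. Then $\<b,x\>-e^t$ is bounded above on $\Omega$, and $\<b,v\>\geq0$ for every normal $v$ at any point of $N$.
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{legendre}
U:=\<y,x\>-e^t=\sum y_j\log|z_j|-e^t
\end{equation}
extends continuously from $N^\circ$ to $N$, because $y_i=O(|z_i|^2)$ for $i\leq k$. Convexity of $\Phi$ gives $\<y(p),x\>-\Phi(x)\leq U(p)$ for all $x\in\Omega$ and $p\in N^\circ$, hence for all $p\in N$. For the second assertion, apply the first along a ray $x-sv$ converging in $N$.
\end{proof}

\section{Complete Toric Vaisman manifolds}

For $\xi\in\ft\setminus\{0\}$, let $H_\xi=\{a\in\ft^*\,|\,\<a,\xi\>=1\}$.

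\begin{definition}
A non-empty convex set $P\subset H_\xi$ is \emph{good} if, in a neighbourhood in $H_\xi$ of each point $a\in P$, it coincides with $\{\ell_1\geq0,\dots,\ell_k\geq0\}$. Here $k\geq0$, the functions $\ell_i=\<\cdot,v_i\>$ vanish at $a$, and the \emph{normals} $v_1,\dots,v_k$ at $a$ are part of a basis of $\Lambda$.

A \emph{potential} on $P$ is a smooth function $u$ on the interior $P^\circ$, with $\Hess u>0$, such that near each $a\in P$ the function $u-\frac12\sum_{i\leq k}\ell_i\log\ell_i$ has a smooth extension whose Hessian at $a$ is positive definite along $\{\ell_1=\dots=\ell_k=0\}$. It is \emph{complete} if all bounded subsets of the Riemannian manifold $(P^\circ,\Hess u)$ are relatively compact in $P$.
\end{definition}

No condition is imposed at the points of $\overline P\setminus P$.

\begin{lemma}\label{exist}
Every good set carries a complete potential $u$. One can choose it so that $u-\ell$ has a critical point in $P^\circ$ for every affine function $\ell$.
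\end{lemma}

\begin{proof}
Let $v$ be a normal at some point of $P$, and $\ell_v=\<\cdot,v\>$. By convexity, $\ell_v\geq0$ on $P$, and $F_v=P\cap\{\ell_v=0\}$ is convex of dimension $n-2$. So $v$ is a normal at every point of $F_v$, and the family $(F_v)$ is locally finite in $P$.

Since $P$ is locally compact and convex, it is exhausted by compact convex sets $K_j$, each contained in the interior of $K_{j+1}$ relative to $P$. Choose $\varepsilon_v>0$ such that $\{\ell_v\leq\varepsilon_v\}$ misses the finitely many $K_j$ which $F_v$ misses. Let $b_v\geq0$ be a smooth convex function on $(0,\infty)$, vanishing on $[\varepsilon_v,\infty)$, with $b_v''(r)=1/(2r)$ near $0$. The sum $\sum_vb_v(\ell_v)$ is locally finite on $P$.

Each point of the compact set $K_{j+2}\setminus\operatorname{int}K_{j+1}$ is strictly separated from $K_j$ by a hyperplane. Adding finitely many convex functions of affine functions, we find a smooth convex $w_j\geq0$ on $H_\xi$ which vanishes on $K_j$ and is at least $j$ on this compact set. Then $w=\sum w_j$ is smooth, convex and proper on $P$. For a Euclidean norm on $\ft^*$, the function
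\[u(a)=|a|^2+\sum_vb_v(\ell_v(a))+w(a)^2\]
is a potential. It is complete because $\Hess u\geq2\,\dd w\otimes\dd w$. Finally, $u-\ell$ is continuous, proper and bounded below on $P$. Its minimum lies in $P^\circ$, since its inward slope at boundary points is $-\infty$.
\end{proof}

We next associate a toric cone $N_{P,u}$ to a potential $u$ on a good set $P$. Let $C=\R_{>0}P$. Over each $y\in C$, divide the fibre of $C\times T$ by the subtorus generated by the normals at $y$. As in \cite[Section 2]{KL}, the result is a symplectic toric manifold with form $\omega_0=\sum\dd y_j\wedge\dd\phi_j$ and orbit space $C$. Near an orbit with normals $v_1,\dots,v_k$, it has the Darboux coordinates $\sqrt{2y_i}\,e^{\ii\phi_i}$ for $i\leq k$ and $(y_j,\phi_j)$ for $j>k$. Put
\begin{equation}\label{Uu}
e^t=\<y,\xi\>,\qquad\mu=e^{-t}y,\qquad U(y)=e^t\big(u(\mu)+t\big).
\end{equation}
A direct computation gives, for the Hessian with respect to $y$,
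\begin{equation}\label{hess}
\Hess U=e^t\big(\dd t^2+\mu^*\Hess u\big).
\end{equation}
The same formula applies on each face. So the boundary conditions on $u$ say exactly that $U_0=U-\frac12\sum_{i\leq k}y_i\log y_i$ is smooth and that $(\partial_j\partial_lU_0)_{j,l>k}$ is positive definite on the face.

On the free part, we declare $z_j=\exp(\partial_jU+\ii\phi_j)$ to be holomorphic. Then $\omega_0$ is K\"ahler there, with metric
\begin{equation}\label{metric}
g_0=\sum U_{jl}\,\dd y_j\dd y_l+\sum U^{jl}\,\dd\phi_j\dd\phi_l,
\end{equation}
where $(U^{jl})$ is the inverse of $(U_{jl})=\Hess U$. Near a singular orbit, $z_i$ is a smooth positive multiple of $\sqrt{2y_i}\,e^{\ii\phi_i}$ for $i\leq k$, and $\log|z_j|=\partial_jU_0$ for $j>k$. Hence $z$ is a smooth chart near this orbit, and $J$ extends smoothly. The tensor $g_0=\omega_0(\cdot,J\cdot)$ is non-negative by continuity and non-degenerate, so it is a K\"ahler metric everywhere. The Legendre transform of $U$ is $e^t$, whence $\dd^ce^t=\sum y_j\dd\phi_j$ and $\omega_0=\dd\dd^ce^t$. Since $\dd U(e^sy)=\dd U(y)+s\xi$, the dilations of $C$ form the flow of $\xi'$. So $N_{P,u}$ is a toric cone.

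By \eqref{hess} and \eqref{metric}, the map $(t,\mu)$ is a Riemannian submersion from the free part, with the Vaisman metric, onto $(\R\times P^\circ,\dd t^2+\Hess u)$. It is proper as a map $N_{P,u}\to\R\times P$. Removing the singular orbits, which form a locally finite union of submanifolds of codimension two, does not change distances. Consequently \emph{the Vaisman metric of $N_{P,u}$ is complete if and only if $u$ is complete}.

Our first main result is that there are no other examples.

\begin{theorem}\label{classif}
The assignment $(\xi,P,u,\Gamma)\mapsto N_{P,u}/\Gamma$ is a bijection onto the set of complete toric Vaisman manifolds, up to $T$-equivariant holomorphic isometry, from the set of the following data:
\begin{itemize}
\item a vector $\xi\in\ft\setminus\{0\}$ and a good convex set $P\subset H_\xi$;
\item a complete potential $u$ on $P$, up to affine functions;
\item a subgroup $\Gamma\subset\R\times T$, either trivial or generated by one element $(\lambda,\tau)$ with $\lambda>0$.
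\end{itemize}
Every such triple $(\xi,P,\Gamma)$ occurs.
\end{theorem}

\begin{proof}
A group $\Gamma$ as in the statement acts freely and properly on $N_{P,u}$ by holomorphic isometries of the Vaisman metric, and it meets $T$ trivially. So the quotient is a complete toric Vaisman manifold with minimal covering $N_{P,u}$. By \eqref{metric}, it only depends on $u$ through $\Hess u$. The data can be read from the quotient: $\xi=-J\theta^\sharp$, the set $P$ is the image of the map given by $\mu^X=\theta(JX)$, the metric $\Hess u$ is induced by $g$, and $\Gamma$ is the kernel of the action of $\R\times T$. This proves injectivity. The last assertion is Lemma~\ref{exist}.

Now let $M$ be any complete toric Vaisman manifold, and let $N=\widehat M$. By Proposition~\ref{pilca} and Corollary~\ref{vaisconv}, $N$ is a toric cone whose action is convex. Put $C=y(N)$.

\smallskip
\noindent{\bf Step 1.} We show that $y(e_q(D_q))$ is convex for each $q\in N$, by the classical argument for functions of Legendre type, \emph{cf.} \cite[\S26]{Ro}. Let $\mathfrak h$ be the isotropy algebra of $q$. The set $D_q$ and the map $e_q$ are invariant under translation by $\mathfrak h$, so we work in $\ft/\mathfrak h$. There $\Psi=e^t\circ e_q$ has positive definite Hessian, and $\dd\Psi=y\circ e_q$. Let $B$ be the set of $b\in(\ft/\mathfrak h)^*$ such that $\Psi(X)-\<b,X\>\geq\varepsilon|X|-c$ on $D_q$ for some $\varepsilon,c>0$. This set is convex. It contains the image of $\dd\Psi$, because a convex function with a non-degenerate minimum grows at least linearly.

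Conversely, let $b\in B$ and $G=\Psi-b$. Some minimizing sequence $X_j$ of $G$ converges to a point $X\in\overline{D_q}$. If $X\in D_q$, then $b=\dd\Psi(X)$, as desired. Suppose that $X\notin D_q$. The trajectory $e_q(sX)$, $0\leq s<1$, then has infinite $g$-length. Along it,
\[|X'|_g^2=e^{-t}\frac{\dd^2}{\dd s^2}e^t=\dot t^{\,2}+\ddot t,\]
and $\ddot t\geq0$ since $|\dd t|_g=1$. If $\dot t$ were bounded, the trajectory would have finite energy. So $\dot t\to+\infty$, and $G(sX)$ is strictly increasing near $s=1$. On the other hand,
\[G(sX)=\lim_j G(sX_j)\leq(1-s)G(0)+s\inf G,\]
so $G(sX)\to\inf G$ as $s\to1$. This is a contradiction.

\smallskip
\noindent{\bf Step 2.} We show that $y\colon N/T\to C$ is a homeomorphism and that $C$ is convex. By Step~1 and Proposition~\ref{charts}(i), $\overline C=\overline{y(N^\circ)}$ is convex. If $v_1,\dots,v_k$ are the normals at $q$, then $\overline C\subset\{y_1\geq0,\dots,y_k\geq0\}$ by Lemma~\ref{support}, and the two sets coincide near $y(q)$ by Lemma~\ref{local}. Hence $y\colon N/T\to\overline C$ is a local homeomorphism. It is injective on the dense open set $N^\circ/T$, so it is an open embedding.

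A segment with endpoints in $C$ lies in $\overline C$, and its points near the ends lie in $C$. It therefore suffices to prove that $[y(q),y(q')]\subset C$ when $y(q)$ and $y(q')$ belong to an open segment contained in $\overline C$. At two such points, $\overline C$ has the same supporting hyperplanes. So $q$ and $q'$ have the same set $\sigma$ of normals. By Proposition~\ref{charts}(ii), both lie in $Z_\sigma(\Omega)\cap\{z_1=\dots=z_k=0\}$. This set is defined by the condition that $(\log|z_j|)_{j>k}$ belongs to a projection of $\Omega$, which is convex. Hence $q'\in Te_q(D_q)$, and Step~1 applies.

The flow of $\xi'$ dilates $y$, and $\<y,\xi\>=e^t>0$. So $C=\R_{>0}P$, where $P=C\cap H_\xi$ is a good set.

\smallskip
\noindent{\bf Step 3.} We identify $N$ with a model. Regard the function $U$ of \eqref{legendre} as a function on $C$. It is the Legendre transform of $\Phi=e^t$, so $\dd U=x$ and $\Hess U>0$ on the interior. Along the flow of $\xi'$ we have $U(e^sy)=e^s(U(y)+se^t)$. Hence $U$ has the form \eqref{Uu}, with $u=U|_{P^\circ}$. By Lemma~\ref{local}, the function
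\[U-\frac12\sum_{i\leq k}y_i\log y_i=\frac12\sum_{i\leq k}y_i\log\frac{|z_i|^2}{y_i}+\sum_{j>k}y_j\log|z_j|-e^t\]
is smooth in $y$ near $y(q)$. For $j>k$ its partial derivatives are the $\log|z_j|$, so its Hessian along the face is the inverse of $(g_0(v_j,v_l))_{j,l>k}$. Thus $u$ is a potential.

The coordinates $(y,\phi)$ identify the free parts of $N$ and $N_{P,u}$. Over a small neighbourhood of any point of $C$, the same functions $z_j$ form a holomorphic chart on both manifolds, with the same image. So the identification extends to an equivariant biholomorphism preserving $t$. Since $M$ is complete, so is $u$.

\smallskip
\noindent{\bf Step 4.} A deck transformation $\gamma$ is holomorphic and commutes with $T$, so the functions $\gamma^*z_j/z_j$ are constant. Thus $\gamma$ acts on $\Omega\times T$ as a translation. Since $\gamma^*y=e^{\lambda(\gamma)}y$ and $y$ is injective on $\Omega$, this translation has the form $(\lambda(\gamma)\xi,\tau)$. So $\Gamma$ is a subgroup of $\R\times T$, and it is discrete because it acts properly. As $T$ is compact and $\lambda$ is injective, $\Gamma$ projects isomorphically onto a discrete subgroup of $\R$.
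\end{proof}

\begin{corollary}
A complete toric Vaisman manifold has lcK rank at most one. If it is strict, then it is the mapping torus of an element of $T$ acting on the associated Sasaki manifold $W$, and it is equivariantly diffeomorphic to $S^1\times W$. Complete connected toric Sasaki manifolds of dimension $2n-1$ are classified by the triples $(\xi,P,u)$.
\end{corollary}

\begin{proof}
The first two assertions follow from the form of $\Gamma$ and the connectedness of $T$. The third is the case where $\Gamma$ is trivial. Indeed, $g_0=\dd r^2+\frac14r^2g|_W$ with $r=2e^{t/2}$, so the Sasaki metric is $\frac14g|_W$, with Reeb field $2\xi$.
\end{proof}

\begin{example}
Every open convex subset of $H_\xi$ is good. It gives complete toric Vaisman structures on $S^1\times T^n\times\R^{n-1}$, whose first Betti number is $n+1$. So it is the lcK rank, and not the equality $b_1=1$ of \cite{MMP}, which survives without compactness.

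For $\Lambda=\Z^3$ and $\xi=(0,0,1)$, the normals $(-j,1,j(j-1)/2)$, $j\in\Z$, define a good polygon with the infinitely many vertices $(j,j(j+1)/2,1)$. The union of the half-plane $\{a_2>0\}$ and the interval $\{a_2=0,\ 0<a_1<1\}$ is also good, although it is neither open nor closed.
\end{example}

\section{Non-compact Toric lcK manifolds}

In this section the given metric is neither Vaisman nor complete.

\begin{theorem}\label{lck}
For a strict toric lcK manifold $(M,g,J,\theta)$, the following are equivalent:
\begin{itemize}
\item[(i)] $(M,J)$ admits a complete Vaisman metric which is toric for the given action;
\item[(ii)] the complex manifold $\widehat M$ admits a complete K\"ahler metric;
\item[(iii)] the action is convex.
\end{itemize}
In this case the lcK rank is one, and the Vaisman metric can be chosen with Lee class $[\theta]$. The conditions hold whenever the action extends to $T^\C$.
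\end{theorem}

\begin{proof}
Each of (i) and (ii) implies (iii), by Corollary~\ref{vaisconv} and Proposition~\ref{complconv}. We assume (iii) and prove (i) with Lee class $[\theta]$. Then (ii) follows from Corollary~\ref{vaisconv}. We apply Proposition~\ref{charts} to $N=\widehat M$.

\smallskip
\noindent{\bf Step 1.} We show that $\Gamma$ is cyclic. As in the previous proof, each $\gamma\in\Gamma$ acts on $\Omega\times T$ by a translation $(d_\gamma,\tau_\gamma)$. We have $y(x+d_\gamma)=e^{\lambda(\gamma)}y(x)$, so $d_\gamma\neq0$ for $\gamma\neq\mathrm{id}$. By properness, the $d_\gamma$ form a lattice, isomorphic to $\Gamma$, in a subspace $E\neq0$ of $\ft$. By convexity $\Omega+E=\Omega$, and $\lambda$ extends to a linear form on $E$.

We have $\gamma^*\Phi=e^{\lambda(\gamma)}\Phi+c_\gamma$. The corresponding affine maps of $\R$ commute and are not all translations, so they have a common fixed point. After adding a constant to $\Phi$, all $c_\gamma$ vanish. Then $e^{-\lambda}\Phi$ is periodic on $E$, so $\Phi$ is bounded on $\ker\lambda$. Strict convexity forces $\dim E=1$.

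\smallskip
\noindent{\bf Step 2.} We make $N$ into a toric cone. Let $\gamma$ be the generator of $\Gamma$ with $\lambda_0:=\lambda(\gamma)>0$, and let $\xi=d_\gamma/\lambda_0$. The line $\R\xi$ lies in $D_p$ for $p\in N^\circ$. Every point of $N$ is the limit of a trajectory starting in $N^\circ$, so $\xi'$ is complete by Definition~\ref{defconv}. Its flow satisfies $\varphi_{\lambda_0}=\tau_\gamma^{-1}\gamma$. It has no zeros, since $\gamma$ cannot preserve a compact orbit. The averages
\[\omega_1=\int_0^{\lambda_0}e^{-s}\varphi_s^*\omega_0\,\dd s,\qquad \bar y=\int_0^{\lambda_0}e^{-s}\varphi_s^*y\,\dd s\]
are an invariant K\"ahler form and a momentum map for it. The integrands are $\lambda_0$-periodic, so $\varphi_s$ multiplies both by $e^s$. The function $r=\<\bar y,\xi\>$ has gradient $\xi'$, so $r=\xi'r=|\xi'|^2>0$ and $\omega_1=\mathcal L_{\xi'}\omega_1=\dd\dd^cr$.

From now on we put $t=\log r$, and $y$, $\beta$, $W$ refer to this toric cone. It remains to achieve completeness without changing $J$. In the rest of the proof, \emph{invariant} means invariant under $\R\times T$.

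\smallskip
\noindent{\bf Step 3.} We find invariant functions which control compactness. If $m\in\ft^*$ is non-negative on all normals, then $l_m:=\<m,x\>=\sum m_j\log|z_j|$ extends to a continuous function $N\to[-\infty,\infty)$, which is pluriharmonic where it is finite. We use two families of such functions.

The first is indexed by $\Omega^*=\{m\,|\,\<m,\cdot\><1\text{ on }\Omega\}$. By Proposition~\ref{charts}(ii), each $m\in\Omega^*$ is non-negative on the normals. It vanishes on $\xi$, so $l_m$ is invariant. For $0<c\leq1$ and $z\in\C^k\times(\C^*)^{n-k}$, we have
\begin{equation}\label{separ}
z\in Z_\sigma(c\Omega)\iff l_m(z)<c\ \text{ for all }m\in\Omega^*.
\end{equation}
Indeed, $l_m(z)$ is the infimum of $m$ on the convex set of all $x\in\ft$ satisfying \eqref{dominate}. This set either meets the open convex neighbourhood $c\Omega$ of $0$, or is separated from it by a hyperplane. It follows that the sets
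\[N_c:=\{l_m<c\text{ for all }m\in\Omega^*\}=\bigcup_\sigma Z_\sigma(c\Omega),\qquad 0<c<1,\]
are open and increase to $N$.

The second family consists of the functions $h_q=l_{y(q)}-t$ with $q\in W$, which are defined thanks to Lemma~\ref{support}. The function $h_q$ is invariant, since $\<y(q),\xi\>=1$. It is finite near $q$, since $y(q)$ vanishes on the normals at $q$. We claim that, for $c<1$ and $R\in\R$, the open set
\begin{equation}\label{relcpt}
O=N_c\cap\{h_q>-R\}\cap\{|t|<1\}
\end{equation}
is relatively compact in $N$. By density, it suffices to consider $O\cap N^\circ$. By Lemma~\ref{support}, the function $\<b-y(q),x\>$ is bounded above on this set for each $b\in y(N)$. We use the basis of Lemma~\ref{local} at $q$, with dual basis $(v_j^*)$. For small $\delta>0$ we may take $b-y(q)=\delta v_i^*$ with $i\leq k$, or $b-y(q)=\pm\delta v_j^*$ with $j>k$. So $O\cap N^\circ$ has compact closure in $\C^k\times(\C^*)^{n-k}$. On this closure $l_m\leq c<1$ for all $m\in\Omega^*$. By \eqref{separ}, it lies in $Z_\sigma(\Omega)\subset N$, which proves the claim.

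\smallskip
\noindent{\bf Step 4.} Let $K\subset W$ be compact, $\varepsilon>0$ and $j\in\mathbb N$. We construct a smooth invariant function $f$ and a compact neighbourhood $K'$ of $K$ in $W$ such that
\[\|f\|_{C^j(K)}<\varepsilon,\qquad\alpha:=\varepsilon\beta+\dd\dd^cf\geq0,\]
and every curve from $\R\times K$ to $\R\times\partial K'$ has length at least $1$ for $\alpha(\cdot,J\cdot)$. The norms are taken with respect to a fixed metric on $W$.

Choose finitely many points $q_a\in W$ such that $\max_ah_{q_a}$ is finite on $K$. Let $h$ be the regularized maximum of the $h_{q_a}$. We recall from \cite[Lemma I.5.18]{Dem} that the regularized maximum is a smooth, convex, non-decreasing function of its arguments. It lies between $\max$ and $\max+1$, commutes with adding the same number to all arguments, and does not depend on arguments smaller than $\max-2$. So $h\colon N\to[-\infty,\infty)$ is continuous and invariant. Where it is finite, it is smooth and satisfies $\dd\dd^ch\geq-\beta$.

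Choose $R$ with $h>-R$ on $K$, and $\varepsilon'\in(0,\varepsilon)$ with $\varepsilon'\|h\|_{C^j(K)}<\varepsilon$. For large $R'$ there is a smooth convex function $\chi$, constant on $(-\infty,-R']$, such that
\[\chi(r)=\varepsilon'r\ \text{ for }r\geq-R,\qquad\int_{-R'}^{-R}\sqrt{\chi''}\geq1.\]
It suffices to spread the total mass $\varepsilon'$ of $\chi''$ almost uniformly over the interval. Then $\chi(h)$ is smooth on $N$, and
\[\varepsilon\beta+\dd\dd^c\chi(h)\geq\chi''(h)\,\dd h\wedge\dd^ch.\]

Next choose $c<c'<c''<1$ with $K\subset N_c$. Since the sets \eqref{relcpt} are relatively compact, there is a compact set $K'\subset W$ whose interior contains $W\cap N_{c''}\cap\{h\geq-R'\}$. Its boundary $\partial K'$ is covered by $\{h<-R'\}$ and by finitely many open sets $\{l_{m_b}>c'\}$ with $m_b\in\Omega^*$. Let $\chi_1$ be smooth and convex, vanishing on $(-\infty,c]$, with $\int_c^{c'}\sqrt{\chi_1''}\geq1$. We put
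\[f=\chi(h)+\sum_b\chi_1(l_{m_b}).\]
Near $K$ we have $f=\varepsilon'h$, and everywhere
\[\alpha\geq\chi''(h)\,\dd h\wedge\dd^ch+\sum_b\chi_1''(l_{m_b})\,\dd l_{m_b}\wedge\dd^cl_{m_b}.\]
Along a curve from $\R\times K$ to $\R\times\partial K'$, either $h$ crosses $[-R',-R]$ or some $l_{m_b}$ crosses $[c,c']$. So its length is at least $1$.

\smallskip
\noindent{\bf Step 5.} We choose inductively an exhaustion $(K_j)_{j\geq1}$ of $W$ with $K_j'\subset K_{j+1}$, where $f_j$, $\alpha_j$, $K_j'$ are given by Step~4 for $K_j$ and $\varepsilon=2^{-j-1}$. The series $\tilde t=t+\sum f_j$ converges in $C^\infty_{\mathrm{loc}}$, and
\[\dd\dd^c\tilde t=\tfrac12\beta+\sum\alpha_j.\]
The form $\dd\tilde t\wedge\dd^c\tilde t$ is positive on $\ker\beta$, so $\tilde t$ defines a toric cone. Consider a curve of finite length for its Vaisman form $\dd\tilde t\wedge\dd^c\tilde t+\dd\dd^c\tilde t$. Its projection to $W$ is relatively compact, since otherwise it would meet $\R\times\partial K_j'$ successively for all large $j$. Also $\tilde t$ is bounded along it. So the curve is relatively compact, and the Vaisman metric is complete. This metric is invariant, so it descends to a toric Vaisman metric on $M$. As $\gamma^*\tilde t=\tilde t+\lambda_0$, its Lee class is $[\theta]$.
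\end{proof}

We can now list the underlying complex manifolds. For a good set $P\subset H_\xi$, let $\Sigma$ be the possibly infinite fan of the cones spanned by the normals at the points of $P$. Let $Z_\Sigma$ be the corresponding smooth toric variety, covered by the charts $Z_\sigma(\ft)$. We call a non-empty open convex set $\Omega\subset\ft$ \emph{admissible} if $\Omega+\R\xi=\Omega$ and $\Omega-\R_{\geq0}v\subset\Omega$ for all normals $v$. We then put $Z_\Sigma(\Omega)=\bigcup_\sigma Z_\sigma(\Omega)\subset Z_\Sigma$.

\begin{theorem}\label{complex}
The complex $T$-manifolds admitting a complete strict toric Vaisman metric are exactly the quotients $Z_\Sigma(\Omega)/\<\gamma\>$, where $\Sigma$ is the fan of a good set $P\subset H_\xi$, the set $\Omega$ is admissible, and $\gamma=(\lambda\xi,\tau)\in T^\C$ with $\lambda>0$.
\end{theorem}

\begin{proof}
Let $u$ be a complete potential on $P$. By Proposition~\ref{charts}, $N_{P,u}$ is covered by the charts $Z_\sigma(\Omega)$ for an admissible $\Omega$. Two points in different charts coincide if and only if they are limits of the same sequence in $\Omega\times T$. The same holds in $Z_\Sigma$, so $N_{P,u}\cong Z_\Sigma(\Omega)$. With Theorem~\ref{classif}, this gives one inclusion.

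Conversely, take the potential of Lemma~\ref{exist}. The map $\dd u\colon P^\circ\to\ft/\R\xi$ is onto, so $\dd U$ is onto $\ft$ and $N_{P,u}\cong Z_\Sigma$. For any admissible $\Omega$, the open subset $Z_\Sigma(\Omega)/\<\gamma\>$ of $Z_\Sigma/\<\gamma\>$ is therefore a strict toric lcK manifold. A point $p\in Z_\Sigma$ with isotropy algebra $\ft_p$ has a coordinate $x(p)\in\ft/\ft_p$, and it lies in $Z_\Sigma(\Omega)$ if and only if $x(p)\in(\Omega+\ft_p)/\ft_p$. So, in $Z_\Sigma(\Omega)$, the set $D_p=\Omega+\ft_p-x(p)$ is convex. If $q=\lim e_p(sV)$, then $\ft_p+\R V\subset\ft_q$ and $x(q)=x(p)$ modulo $\ft_q$, whence $D_p\subset D_q$. The action is thus convex, and Theorem~\ref{lck} applies.
\end{proof}

We end with examples showing that the hypotheses are needed.

\begin{example}
Remove one $T$-orbit from the Hopf surface $S^1\times S^3$. If the orbit is free, some sets $D_p$ are not convex. If it lies in one of the two invariant elliptic curves, all $D_p$ are convex, but the inclusion in Definition~\ref{defconv} fails. In both cases we get a strict toric Vaisman manifold with no complete toric Vaisman metric for this action.
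\end{example}

\begin{example}
Without completeness, every finite lcK rank occurs. Consider the toric cone $\C^n\setminus\{0\}=\R\times W$, with $W=S^{2n-1}$. Choose disjoint non-empty $T$-invariant open sets $W_1,\dots,W_k\subset W$ and rationally independent numbers $\lambda_1,\dots,\lambda_k>1$. Glue each $(\R/\lambda_j\Z)\times W_j$ to $(0,1)\times W$ along $(0,1)\times W_j$. The result is Hausdorff, since two points with the same projection to $W$ lie in a common piece. It is a toric Vaisman manifold, and the periods of its Lee form are generated by $\lambda_1,\dots,\lambda_k$. So its rank is $k$.

After a conformal change, this becomes a complete toric lcK manifold. For $k\geq2$ it admits no complete toric Vaisman metric for this action, by Theorem~\ref{lck}. Thus compactness in Istrati's theorem cannot simply be replaced by completeness of the metrics.
\end{example}

\end{document}
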